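\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{a4wide}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\A}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\ind}{{\mathbf 1}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\dif}{{\rm d}}
\newcommand{\wh}{\widehat}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}{Theorem}
\newcommand{\proof}{\noindent{\em Proof.} }
\newcommand{\cqfd}{\hfill$\Box$\medskip}

\begin{document}
\title{On Spectral Types of Indicator Functions\\ and of Bounded Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Alexeyev, the maximal spectral type of a dynamical system is realized by a bounded function. We answer two open questions about this theorem. First, for every ergodic action of a locally compact second countable abelian group on a non-atomic Lebesgue space, the maximal spectral type is realized by the indicator function of a set, and in fact of a generic set of any prescribed measure in $(0,1)$. Moreover, the spectral multiplicity is at most $k$ if and only if the translates of some partition into $k+1$ sets span $L^2$. Second, Alexeyev's theorem does not extend to the rest of the spectral sequence $\sigma_1\gg\sigma_2\gg\cdots$. We construct a weakly mixing transformation for which none of the types $\sigma_j$, $j\ge2$, is realized by a bounded function.
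\end{abstract}

\section{Introduction}

In \cite{Ale}, Alexeyev proved that every measure preserving transformation has a bounded function whose spectral measure is of maximal type. Fr\c{a}czek \cite{Fra} showed that on a compact manifold this function can be taken smooth. In its general form, the theorem provides a vector of maximal type in any dense linear subspace which is a Fr\'echet space for a stronger topology (see \cite[Section 3]{KanLem}). These results need a linear space of functions, and they only concern the first term of the spectral sequence. Accordingly, the survey of Kanigowski and Lema\'nczyk \cite[Section 3]{KanLem} records two open questions. Can the maximal spectral type of an ergodic transformation always be realized by the indicator function of a set? Can all terms of the spectral sequence always be realized by bounded functions?

The first question has a positive answer in special cases. For a rank one transformation with continuous spectrum, for instance, the indicator of a tower is a cyclic vector (see \cite{Ryz}). On the other hand, Baake, Lenz and van Enter \cite[Remarks 2 and 4]{BLE} point out, following Herning, that the maximal type of a subshift need not be realized by any continuous function with finitely many values. As for the second question, Gaussian systems with simple spectrum have spectral types which are not realized by bounded functions \cite{KanLem}, but these types are not terms of the spectral sequence.

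For a problem on ergodic sums, the passage from linear spaces of functions to indicators was made by Durieu and Voln\'y \cite{DurVol}, after earlier work of del Junco and Rosenblatt \cite{JunRos}. They apply Baire's theorem in the measure algebra, and they obtain density from two small modifications of a set along Rokhlin towers. The first one prepares the set, and the second one adds a term with the desired behaviour.

We use this scheme to give a positive answer to the first question, for all ergodic actions of locally compact second countable abelian groups and with multiplicities taken into account. The new point is the second modification, which has to work at almost all frequencies at once although nothing is known about the spectrum. We choose it at random and control it by Erd\H{o}s's form of the Littlewood--Offord inequality \cite{Erd}. We then give a negative answer to the second question, by a separate construction based on a Poisson suspension.

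\section{Results}

Let $G$ be a locally compact second countable abelian group, with dual group $\wh G$. An \emph{action} of $G$ on a Lebesgue probability space $(\Omega,\A,\mu)$ is a homomorphism $g\mapsto T_g$ into the group of invertible measure preserving transformations, such that the operators $U_gf=f\circ T_g$ form a strongly continuous representation on the complex space $L^2=L^2(\mu)$. A single transformation $T$ corresponds to $G=\Z$; its operator is denoted by $U_T$, and $\wh G$ is then the unit circle $\T$.

We write $L^2_0$ for the space of functions with zero mean, and $Z(f_1,\dots,f_k)$ for the smallest closed invariant subspace containing $f_1,\dots,f_k$. The spectral measure $\sigma_f$ of $f$ is defined by $\langle U_gf,f\rangle=\int_{\wh G}\chi(g)\,\dif\sigma_f(\chi)$. Every closed invariant subspace can be written as
$$
Z(f_1)\oplus Z(f_2)\oplus\cdots\quad\mbox{ with }\quad\sigma_{f_1}\gg\sigma_{f_2}\gg\cdots,
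$$
where zero terms are allowed. These measures are unique up to equivalence and form the \emph{spectral sequence} of the subspace. The spectral sequence of $L^2_0$ is denoted by $(\sigma_j)_{j\ge1}$. The class of $\sigma_1$ is the \emph{maximal spectral type}, and the number of non-zero terms is the \emph{spectral multiplicity}.

For $k\ge1$, let $\cP_k$ be the space of measurable partitions $\alpha=(A_0,\dots,A_k)$ of $\Omega$, modulo null sets, with the complete metric
$$
\Theta(\alpha,\beta)=\mu\Big(\bigcup_{j=0}^kA_j\triangle B_j\Big).
$$
For a probability vector $p=(p_0,\dots,p_k)$ with positive entries, $\cP_k(p)$ is the closed subspace defined by $\mu(A_j)=p_j$ for all $j$. The space $\cP_1$ is just the measure algebra.

\begin{theorem}\label{T1}
Consider an ergodic action of $G$ on a non-atomic Lebesgue probability space, and let $k\ge1$. The partitions $(A_0,\dots,A_k)$ for which
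$$
Z\big(\ind_{A_1}-\mu(A_1),\dots,\ind_{A_k}-\mu(A_k)\big)
$$
has the spectral sequence $(\sigma_1,\dots,\sigma_k,0,0,\dots)$ form a dense $G_\delta$ in $\cP_k$, and also in each of the spaces $\cP_k(p)$.
\end{theorem}

\begin{corollary}\label{C}
Consider an action as in Theorem \ref{T1}.
\begin{enumerate}[{\rm (i)}]
\item The function $\ind_A-\mu(A)$ realizes the maximal spectral type for a dense $G_\delta$ of sets $A$. There are such sets of every measure in $(0,1)$.
\item The spectral multiplicity is at most $k$ if and only if there is a partition $(A_0,\dots,A_k)$ such that the functions $\ind_{T_gA_j}$, $g\in G$, $0\le j\le k$, span a dense subspace of $L^2$.
\item The spectrum is simple if and only if $Z(\ind_A)=L^2$ for some set $A$.
\end{enumerate}
\end{corollary}

In (i), the function $\ind_A$ itself realizes the maximal type of the representation on $L^2$, since the constant $\mu(A)>0$ supplies the atom at the trivial character. Part (ii) can be read as a linear analogue of Krieger's generator theorem \cite{Kri}, with multiplicity in place of entropy. When $\Omega$ is a Cantor set, there is also an open set of maximal type with at most one boundary point (Proposition \ref{Pcantor}). By the examples quoted in \cite{BLE}, this point cannot be removed in general.

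By Theorem \ref{T1}, the first $k$ terms of the spectral sequence are realized jointly by $k$ indicators. The next result shows that they cannot always be realized one by one, even with arbitrary bounded functions and with no orthogonality requirement.

\begin{theorem}\label{T2}
There exist a weakly mixing transformation of a non-atomic Lebesgue probability space and a Borel set $E\subset\T$ such that $\sigma_j(E)>0$ for all $j\ge1$, while
$$
f\in L^\infty\ \mbox{ and }\ \sigma_f\ll\sigma_2\quad\Longrightarrow\quad\sigma_f(E)=0.
$$
In particular, for each $j\ge2$, no bounded function has a spectral measure equivalent to $\sigma_j$.
\end{theorem}

\section{Some preliminary results}

Up to the end of Proposition \ref{Pprep}, we work with an action as in Theorem \ref{T1}. We take $\sigma=\sigma_1$ to be a probability measure, and we choose Borel sets $\wh G=E_1\supset E_2\supset\cdots$ such that $\sigma_j$ is equivalent to the restriction of $\sigma$ to $E_j$. Let $(e_j)_{j\ge1}$ be the standard basis of $\ell^2$ and put
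$$
H_\chi=\overline{\rm span}\{e_j:\chi\in E_j\},\qquad M(\chi)=\dim H_\chi\ge1 .
$$
The spectral theorem gives a unitary map $f\mapsto\wh f$ from $L^2_0$ onto the space of all $\varphi\in L^2(\sigma;\ell^2)$ with $\varphi(\chi)\in H_\chi$ almost everywhere, such that
\begin{equation}\label{equiv}
\wh{U_gf}(\chi)=\chi(g)\wh f(\chi).
\end{equation}
We extend this map linearly to $L^2$ by sending the constants to $0$, and we write $\wh A$ for $\wh{\ind_A}$. Thus $\wh A$ is additive over disjoint sets, and $\|\wh A-\wh B\|^2\le\mu(A\triangle B)$.

By (\ref{equiv}) and the uniqueness theorem for Fourier transforms of measures, a function $h\in L^2_0$ is orthogonal to $Z(f_1,\dots,f_k)\subset L^2_0$ if and only if $\wh h(\chi)$ is orthogonal to $\wh f_1(\chi),\dots,\wh f_k(\chi)$ for almost every $\chi$. So the fibre of $Z(f_1,\dots,f_k)$ over $\chi$ is the span of these vectors, and the $j$-th term of its spectral sequence is the restriction of $\sigma$ to the set where this span has dimension at least $j$. Hence a partition $\alpha$ has the property of Theorem \ref{T1} if and only if
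\begin{equation}\label{rank}
r_\alpha(\chi):=\dim{\rm span}\{\wh A_1(\chi),\dots,\wh A_k(\chi)\}=\min(k,M(\chi))\quad\mbox{for $\sigma$-a.e. }\chi .
\end{equation}
Conditions on such dimensions can be written with Gram determinants, so they define measurable subsets of $\wh G$.

\medskip

The first lemma is due to Erd\H{o}s \cite{Erd}. We recall its short proof.

\begin{lemma}\label{LO}
Let $v_1,\dots,v_N,w$ belong to a complex vector space, and suppose that at least $n\ge1$ of the $v_i$ are non-zero. If $\xi_1,\dots,\xi_N$ are independent and uniformly distributed on $\{0,1\}$, then
$$
{\mathbb P}\Big(\sum_{i=1}^N\xi_iv_i=w\Big)\le\frac1{\sqrt n}.
$$
\end{lemma}

\proof
By conditioning, we may assume that $N=n$ and that all the $v_i$ are non-zero. Applying a real linear form which vanishes at none of them, we may assume that they are real numbers. Replacing $\xi_i$ by $1-\xi_i$ where necessary and changing $w$, we may assume that they are positive. The sets $I\subset\{1,\dots,n\}$ with $\sum_{i\in I}v_i=w$ then form an antichain. By Sperner's theorem there are at most $\binom n{\lfloor n/2\rfloor}\le2^n/\sqrt n$ of them.
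\cqfd

The next lemma says that the subsets of any set of positive measure, however small, generate almost every fibre.

\begin{lemma}\label{Lfibre}
Let $\mu(F)>0$, and let $(\cQ_m)_{m\ge1}$ be a refining sequence of finite partitions of $F$ which generates the $\sigma$-algebra of $F$ modulo null sets. For almost every $\chi$, the vectors $\wh C(\chi)$, $C\in\bigcup_m\cQ_m$, span a dense subspace of $H_\chi$.
\end{lemma}

\proof
Let $\Gamma$ be a countable dense subgroup of $G$. The set $\bigcup_{g\in\Gamma}T_gF$ is invariant under $\Gamma$, hence under $G$ by strong continuity, so it has measure one. A function orthogonal to all the $U_g\ind_C$, with $g\in\Gamma$ and $C\in\bigcup_m\cQ_m$, vanishes on each $T_gF$, $g\in\Gamma$. Therefore the $U_g\ind_C$ span a dense subspace of $L^2$.

Fix $j\ge1$. By (\ref{equiv}), the function $\ind_{E_j}e_j$ is a limit in $L^2(\sigma;\ell^2)$ of finite linear combinations of the functions $\chi\mapsto\chi(g)\wh C(\chi)$. A subsequence converges almost everywhere. So for almost every $\chi\in E_j$, the vector $e_j$ belongs to the closed span of the $\wh C(\chi)$.
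\cqfd

We shall modify sets on towers of height two, that is, on pairs of disjoint sets $F$ and $T_gF$. Moving a part of the lower level to the upper level does not change the measure of the set.

\begin{proposition}\label{Pmove}
Let $g_1,\dots,g_N\in G$, and let $F_1,\dots,F_N$ be sets of positive measure such that the $2N$ sets $F_i$, $T_{g_i}F_i$ are pairwise disjoint. Let $A\in\A$ contain every $F_i$ and be disjoint from every $T_{g_i}F_i$. Let $n\ge1$, $r\ge0$ and $f_1,\dots,f_r\in L^2$, and put
$$
V_\chi={\rm span}\{\wh f_1(\chi),\dots,\wh f_r(\chi)\},\qquad
D=\{\chi:\chi(g_i)\ne1\mbox{ for at least $n$ indices }i\}.
$$
There exist measurable sets $C_i\subset F_i$ such that the set
$$
B=\Big(A\smallsetminus\bigcup_{i=1}^NC_i\Big)\cup\bigcup_{i=1}^NT_{g_i}C_i
$$
satisfies $\mu(B)=\mu(A)$ and
$$
\sigma\{\chi\in D:V_\chi\ne H_\chi\mbox{ and }\wh B(\chi)\in V_\chi\}\le\frac2{\sqrt n}.
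$$
\end{proposition}

\proof
For each $i$, choose partitions $(\cQ_{i,m})_{m\ge1}$ of $F_i$ as in Lemma \ref{Lfibre}. Put $D'=\{\chi\in D:V_\chi\ne H_\chi\}$ and
$$
D_m=\{\chi\in D':\mbox{for every $i$ there is $C\in\cQ_{i,m}$ with }\wh C(\chi)\notin V_\chi\}.
$$
By additivity, the sets $D_m$ increase modulo null sets. For $\chi\in D'$, the space $V_\chi$ is a proper closed subspace of $H_\chi$. So by Lemma \ref{Lfibre} the union of the $D_m$ is almost all of $D'$. We fix $m$ with
\begin{equation}\label{Dm}
\sigma(D'\smallsetminus D_m)\le\frac1{\sqrt n}.
\end{equation}

Let $\xi_{i,C}$, for $1\le i\le N$ and $C\in\cQ_{i,m}$, be independent and uniformly distributed on $\{0,1\}$. Let $C_i$ be the union of the atoms $C\in\cQ_{i,m}$ with $\xi_{i,C}=1$. For each of the finitely many outcomes we have $\mu(B)=\mu(A)$ and, since $\ind_{T_gC}=U_{-g}\ind_C$,
$$
\wh B(\chi)=\wh A(\chi)+\sum_{i=1}^N\sum_{C\in\cQ_{i,m}}\xi_{i,C}\,\big(\overline{\chi(g_i)}-1\big)\wh C(\chi)\quad\mbox{a.e.}
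$$
If $\chi\in D_m$, at least $n$ of the vectors $(\overline{\chi(g_i)}-1)\wh C(\chi)$ lie outside $V_\chi$. Lemma \ref{LO}, applied in the quotient $H_\chi/V_\chi$, gives ${\mathbb P}(\wh B(\chi)\in V_\chi)\le1/\sqrt n$ for almost every $\chi\in D_m$. Integrating over $D_m$, we find an outcome for which
$$
\sigma\{\chi\in D_m:\wh B(\chi)\in V_\chi\}\le\frac1{\sqrt n}.
$$
Together with (\ref{Dm}), this proves the proposition.
\cqfd

A small preliminary modification puts all the atoms $A_1,\dots,A_k$ of a partition in the position required by Proposition \ref{Pmove}.

\begin{proposition}\label{Pprep}
Let $\alpha\in\cP_k(p)$ and $0<\delta<\frac12\min_jp_j$. Let $g_1,\dots,g_N\in G$ be such that no $T_{g_i}$ is almost everywhere equal to the identity. There exist $\alpha'\in\cP_k(p)$ with $\Theta(\alpha,\alpha')\le2\delta$, and sets $F_{j,i}$ of positive measure, $1\le j\le k$, $1\le i\le N$, such that
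\begin{enumerate}[{\rm (i)}]
\item the $2kN$ sets $F_{j,i}$, $T_{g_i}F_{j,i}$ are pairwise disjoint, and their union has measure at most $\delta$;
\item $F_{j,i}\subset A'_j$ and $T_{g_i}F_{j,i}\subset A'_0$ for all $j$ and $i$.
\end{enumerate}
\end{proposition}

\proof
We choose the $F_{j,i}$ one after another, each of measure at most $\delta/(2kN)$. Let $L'$ be the union of the towers already chosen. As $\mu(L')<1/2$, the set $\Omega'=\Omega\smallsetminus(L'\cup T_{g_i}^{-1}L')$ has positive measure. Since $G$ is abelian, the set of fixed points of $T_{g_i}$ is invariant, and hence null. Take a countable family of measurable sets which separates points and is closed under complements. For some member $Q$ of this family, $\Omega'\cap(Q\smallsetminus T_{g_i}^{-1}Q)$ has positive measure. Any subset of it with sufficiently small positive measure can be taken as $F_{j,i}$. This gives (i).

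Now put $L_j=\bigcup_iF_{j,i}$ for $j\ge1$, $L_0=\bigcup_{j,i}T_{g_i}F_{j,i}$ and $L=\bigcup_{j=0}^kL_j$. For each $j$ we have $\mu(A_j\smallsetminus L)\ge\delta\ge\mu(L_j)$. So $A_j\smallsetminus L$ contains disjoint sets $Q_{j,l}$, $l\ne j$, with $\mu(Q_{j,l})=\mu(L_j\cap A_l)$. For all $j\ne l$, transfer $L_j\cap A_l$ to the atom $j$ and $Q_{j,l}$ to the atom $l$. This keeps the measures of the atoms and affects a set of measure at most $2\delta$. The new partition $\alpha'$ satisfies $L_j\subset A'_j$ for all $j$, which is (ii).
\cqfd

The rest of this section prepares Theorem \ref{T2}. Let $V$ be a unitary operator on a separable Hilbert space. We call a subspace \emph{spectral} for $V$ if it is the range of $\ind_E(V)$ for a Borel set $E\subset\T$. Its spectral sequence is then obtained by restricting that of $V$ to $E$. The von Neumann algebra generated by $V$ consists of the bounded Borel functions of $V$, so the range of any projection in this algebra is spectral. This algebra contains all weak limits of powers of $V$.

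We first construct a non-ergodic system in which a part with infinite multiplicity consists of conditionally Gaussian functions. We use Gaussian systems with spectrum on a Kronecker set, which are classical (see \cite{FoiStr} and \cite[Chapter 14]{CFS}), and we index them by lines in a square. A point lies on many lines, and this makes the multiplicity of the first chaos infinite. Two points determine a line, and this makes the higher chaoses simple.

\begin{proposition}\label{Pgauss}
There exist an invertible measure preserving transformation $R$ of a Lebesgue probability space $(X,m)$ and an orthogonal decomposition $L^2(m)=\cG_0\oplus\cG_1\oplus\cG_+$ into spectral subspaces for $U_R$, such that
\begin{enumerate}[{\rm (i)}]
\item $U_R$ has a cyclic vector on $\cG_+$;
\item $\cG_1\ne\{0\}$, and $U_R$ acts on $\cG_1$ as a direct sum of infinitely many copies of one operator;
\item every bounded function in $\cG_0\oplus\cG_1$ belongs to $\cG_0$;
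\item $U_R^{r_s}\to\Id$ strongly for some sequence of integers $r_s\to+\infty$.
\end{enumerate}
\end{proposition}

\proof
Let $K\subset\T$ be a Kronecker set homeomorphic to the Cantor set \cite[Theorem 5.2.2]{Rud}. Thus every continuous function $\varphi:K\to\T$ is a uniform limit of functions $z\mapsto z^n$. A relation $\prod z_l^{c_l}=1$, with distinct $z_l\in K$ and integers $c_l$, implies $\prod\varphi(z_l)^{c_l}=1$ for all such $\varphi$, and hence $c_l=0$ for all $l$. We refer to this property as the independence of $K$. In particular $K\cap K^{-1}=\emptyset$.

Let $\Delta=[0,1)^2$, with Lebesgue measure, and let $\kappa:\Delta\to K$ be a Borel isomorphism. For $u=(a,b)\in\Delta$ put
$$
\ell_u(t)=\kappa\big(t,\{at+b\}\big),\qquad t\in[0,1),
$$
where $\{\cdot\}$ is the fractional part. Two points $\ell_u(t)$ and $\ell_u(t')$ with $t<t'$ determine $u$. Indeed, they determine $t$, $t'$ and the class of $a(t'-t)$ modulo $1$. As $a(t'-t)\in[0,1)$, they determine $a$, and then $b$.

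Let $\nu_u$ be the law of $\ell_u(t)^{c}$, where $(t,c)$ is uniformly distributed on $[0,1)\times\{-1,1\}$. It is a symmetric non-atomic measure on $K\cup K^{-1}$. Let $\gamma_u$ be the law on $\R^\Z$ of the centered stationary Gaussian sequence $(x_q)_{q\in\Z}$ with spectral measure $\nu_u$. The covariances are Borel functions of $u$, so we can define
$$
X=\Delta\times\R^\Z,\qquad m=\int_\Delta\delta_u\otimes\gamma_u\,\dif u,\qquad R\big(u,(x_q)_q\big)=\big(u,(x_{q+1})_q\big).
$$

Recall the Wiener chaos decomposition (see \cite[Chapters 2--4]{Jan}). The space $L^2(\gamma_u)$ is the orthogonal sum, over $n\ge0$, of the closed spans of the Wick products $[x_{q_1}\cdots x_{q_n}]_u$. The map which sends this product to $\sqrt{n!}$ times the symmetrization of $z_1^{q_1}\cdots z_n^{q_n}$ extends to an isometry into $L^2(\T^n,\nu_u^{\otimes n})$. A Wick product is a polynomial in the $x_q$ whose coefficients are polynomials in the covariances, so it is a Borel function on $X$.

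Let $\cG_n$ be the closed span in $L^2(m)$ of the functions $\psi(u)[x_{q_1}\cdots x_{q_n}]_u$, with $\psi$ bounded and Borel. These spaces are mutually orthogonal. Their sum is $L^2(m)$, because a function orthogonal to all of them is, for almost every $u$, orthogonal in $L^2(\gamma_u)$ to the countably many Wick products. The space $\cG_0$ consists of the functions of $u$, and we put $\cG_+=\bigoplus_{n\ge2}\cG_n$. For $n\ge1$, integration of the above isometries identifies $\cG_n$ with the space of functions in
$$
L^2(\Delta\times\T^n,m_n),\qquad m_n=\int_\Delta\delta_u\otimes\nu_u^{\otimes n}\,\dif u,
$$
which are symmetric in $z_1,\dots,z_n$. The operator $U_R$ becomes the multiplication by $\pi_n(u,z_1,\dots,z_n)=z_1\cdots z_n$.

Consider the Borel set
$$
\Sigma_n=\big\{\big(u,\ell_u(t_1)^{c_1},\dots,\ell_u(t_n)^{c_n}\big):u\in\Delta,\ 0\le t_1<\dots<t_n<1,\ c_l=\pm1\big\}.
$$
Its images under the permutations of $z_1,\dots,z_n$ are disjoint, and their union has full $m_n$-measure. So restriction to $\Sigma_n$ identifies $\cG_n$ with $L^2(\Sigma_n,n!\,m_n)$. By the independence of $K$, the product $\prod_l\ell_u(t_l)^{c_l}$ differs from $1$ and determines $n$, the points $\ell_u(t_l)$ and their signs $c_l$. If $n\ge2$, these points determine $u$. Therefore, for $n\ge2$, the map $\pi_n$ is injective on $\Sigma_n$, and by the Lusin--Souslin theorem it is a Borel isomorphism of $\Sigma_n$ onto a Borel set $K_n$. Moreover the sets
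$$
K_0=\{1\},\quad K_1=K\cup K^{-1},\quad K_2,\quad K_3,\ \dots
$$
are pairwise disjoint. The spectral measures of the elements of $\cG_n$ are carried by $K_n$, so $\cG_n$ is the range of $\ind_{K_n}(U_R)$. Hence $\cG_0$, $\cG_1$ and $\cG_+$ are spectral.

For $n\ge2$, the operator $U_R$ on $\cG_n$ is equivalent, through $\pi_n$, to the multiplication by $z$ on the $L^2$ space of a measure carried by $K_n$. These measures are mutually singular, and (i) follows.

The map $(a,b,t)\mapsto(a,t,\{at+b\})$ is a bijection of $[0,1)^3$ which preserves Lebesgue measure. So $((a,b),z)\mapsto(a,z)$ is an isomorphism from $(\Sigma_1,m_1)$ onto the product of the Lebesgue space $[0,1)$ and $(K_1,\nu)$, where $\nu=\int\nu_u\,\dif u$. Thus $\cG_1$ is identified with $L^2([0,1))\otimes L^2(\nu)$, where $U_R$ acts only on the second factor. This proves (ii).

If $h\in\cG_0\oplus\cG_1$, then for almost every $u$ the function $h(u,\cdot)$ lies in the closed span of $1$ and the $x_q$ in $L^2(\gamma_u)$. Its real and imaginary parts are therefore Gaussian variables. A bounded Gaussian variable is constant, which proves (iii).

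Finally, by approximating constants close to $1$ but different from $1$, we find integers $r_s\ne0$ with $z^{r_s}\to1$ uniformly on $K$. We may replace $r_s$ by $|r_s|$, and then $r_s\to+\infty$ because $K$ contains no root of unity. For each $n$, we have $\pi_n^{r_s}\to1$ uniformly on $\Sigma_n$. This gives (iv).
\cqfd

The last lemma is a standard rank one construction in infinite measure; compare \cite{Roy,Ryz}.

\begin{lemma}\label{Lrank}
Let $(n_s)_{s\ge0}$ be positive integers with $n_{s+1}\ge3n_s$. There is an invertible transformation $W$ of $Y=[0,\infty)$, preserving Lebesgue measure, such that $U_W^{n_s}\to\frac12\Id$ weakly and $U_W$ has a cyclic vector in $L^2(Y)$.
\end{lemma}

\proof
Put $h_0=1$ and $h_{s+1}=2n_s+h_s$. By induction $h_s\le n_s$, and so $h_s\ge3^s$. Tower $s$ will consist of $h_s$ intervals of length $2^{-s}$, and $W$ translates each level, except the top one, onto the next. Tower $0$ is $[0,1)$. To build tower $s+1$, place the left halves of the levels of tower $s$ at heights $0,\dots,h_s-1$ and the right halves at heights $n_s,\dots,n_s+h_s-1$. Fill the remaining heights with new intervals, taken consecutively from the unused part of $Y$. The levels of tower $s$ are thus the dyadic intervals of length $2^{-s}$ in $[0,2^{-s}h_s)$. Since $2^{-s}h_s\to\infty$ and the lengths of the levels tend to $0$, the map $W$ is defined and invertible almost everywhere on $Y$.

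Let $I$ and $I'$ be unions of levels of tower $s$. The map $W^{n_s}$ sends the left half of each level onto its right half, and sends the right half onto a new interval of tower $s+1$. Hence $|W^{n_s}I\cap I'|=\frac12|I\cap I'|$. The weak convergence follows, and it shows that $U_W$ has no eigenvector.

Let $v_s$ be the indicator of the base of tower $s$. Then $v_s=(\Id+U_W^{-n_s})v_{s+1}$. The function $1+z^{-n_s}$ has finitely many zeros and the spectral measures have no atoms, so $v_s$ and $v_{s+1}$ generate the same cyclic space. The cyclic space of $v_0$ therefore contains the indicators of all levels of all towers, and it is equal to $L^2(Y)$.
\cqfd

\section{Proof of Theorem \ref{T1}}

For $\alpha\in\cP_k$ and $\varepsilon>0$, put
$$
b(\alpha)=\sigma\{\chi:r_\alpha(\chi)<\min(k,M(\chi))\},\qquad O_\varepsilon=\{\alpha\in\cP_k:b(\alpha)<\varepsilon\}.
$$
By (\ref{rank}), the set described in the theorem is $\bigcap_{l\ge1}O_{1/l}$. The union of the spaces $\cP_k(p)$ is dense in $\cP_k$. By Baire's theorem, it is thus enough to show that $O_\varepsilon$ is open and that $O_\varepsilon\cap\cP_k(p)$ is dense in $\cP_k(p)$ for every $p$.

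\medskip

Suppose that $\alpha^{(n)}\to\alpha$ and that $b(\alpha^{(n)})\ge\varepsilon$ for all $n$. After passing to a subsequence, $\wh{A^{(n)}_j}\to\wh A_j$ almost everywhere for each $j$. Linear independence is an open condition, so for almost every $\chi$ we have $r_{\alpha^{(n)}}(\chi)\ge r_\alpha(\chi)$ for all large $n$. Fatou's lemma gives $b(\alpha)\ge\limsup b(\alpha^{(n)})\ge\varepsilon$. Hence $O_\varepsilon$ is open.

\medskip

Now let $\alpha\in\cP_k(p)$ and $0<\delta<\frac12\min_jp_j$. Let $\Gamma$ be a countable dense subgroup of $G$, and let $\Gamma'$ be the set of $g\in\Gamma$ such that $T_g$ is not almost everywhere the identity. By ergodicity, $\sigma$ has no atom at the trivial character, so almost every $\chi$ is non-trivial on $\Gamma$. By (\ref{equiv}), almost every $\chi$ is equal to $1$ on $\Gamma\smallsetminus\Gamma'$. Hence there is a finite non-empty set $\Gamma_0\subset\Gamma'$ with
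$$
\sigma\{\chi:\chi(g)=1\mbox{ for all }g\in\Gamma_0\}<\frac\varepsilon2 .
$$
(For $G=\Z$ one can take $\Gamma_0=\{1\}$.) Choose $n$ with $2k/\sqrt n<\varepsilon/2$, and let $g_1,\dots,g_N$ be a list in which each element of $\Gamma_0$ appears $n$ times. The set $D$ of Proposition \ref{Pmove} then satisfies $\sigma(\wh G\smallsetminus D)<\varepsilon/2$.

Let $\alpha'$ and the sets $F_{j,i}$ be given by Proposition \ref{Pprep}. We define $B_1,\dots,B_k$ in this order. To obtain $B_j$, we apply Proposition \ref{Pmove} to the set $A'_j$, the sets $F_{j,1},\dots,F_{j,N}$ and the functions $\ind_{B_1},\dots,\ind_{B_{j-1}}$. We have $\mu(B_j)=p_j$ and
$$
B_j\subset A'_j\cup\bigcup_{i=1}^NT_{g_i}F_{j,i},
$$
so $B_1,\dots,B_k$ are disjoint. With $B_0$ the complement of their union, they form a partition $\beta\in\cP_k(p)$. It differs from $\alpha'$ only on the towers, and therefore $\Theta(\alpha,\beta)\le3\delta$.

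Let $\chi\in D$ lie outside the $k$ exceptional sets of Proposition \ref{Pmove}. For each $j$, either the span of $\wh B_1(\chi),\dots,\wh B_{j-1}(\chi)$ is already $H_\chi$, or it does not contain $\wh B_j(\chi)$. It follows that $r_\beta(\chi)=\min(k,M(\chi))$. Consequently
$$
b(\beta)\le\sigma(\wh G\smallsetminus D)+\frac{2k}{\sqrt n}<\varepsilon .
$$
As $\delta$ is arbitrarily small, this proves the density.
\cqfd

\noindent{\em Proof of Corollary \ref{C}.}
Part (i) is the case $k=1$ of the theorem.

Suppose that $M\le k$ almost everywhere, and let $\alpha$ satisfy (\ref{rank}). The vectors $\wh A_j(\chi)$ span $H_\chi$ for almost every $\chi$, so the centered indicators generate $L^2_0$. Since $\sum_{j=0}^k\ind_{A_j}=1$, the indicators generate $L^2$. Conversely, if the $k+1$ indicators of a partition generate $L^2$, their centered versions generate $L^2_0$ and have sum $0$. So $L^2_0$ has $k$ generators, and $M\le k$ almost everywhere. This proves (ii).

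Part (iii) follows from (ii) with $k=1$. Indeed, the projection onto the constants is the spectral projection of the trivial character, so $Z(\ind_A)$ contains $1$ and $\ind_{\Omega\smallsetminus A}$ whenever $\mu(A)>0$.
\cqfd

We end this section with the topological statement announced after the corollary.

\begin{proposition}\label{Pcantor}
In the setting of Theorem \ref{T1}, suppose that $\Omega$ is a Cantor set and $\mu$ a (completed) Borel measure. For every $\omega_0$ in the support of $\mu$, there is an open set $A$ with $\partial A\subset\{\omega_0\}$ such that $\ind_A-\mu(A)$ realizes the maximal spectral type.
\end{proposition}

\proof
Take decreasing clopen sets $N_i$ with intersection $\{\omega_0\}$, such that $\mu(N_{i+1})<\mu(N_i)\le4^{-i}$, and put $F_i=N_i\smallsetminus N_{i+1}$. By Lemma \ref{Lfibre}, $F_i$ has a finite clopen partition $\cQ_i$ with
$$
\sigma\{\chi:\wh C(\chi)=0\mbox{ for all }C\in\cQ_i\}\le2^{-i}.
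$$
By the Borel--Cantelli lemma, for almost every $\chi$ infinitely many of the vectors $\wh C(\chi)$, $C\in\bigcup_i\cQ_i$, are non-zero.

Let the $\xi_C$ be independent and uniformly distributed on $\{0,1\}$, and let $A$ be the union of the $C$ with $\xi_C=1$. Then $A$ is open and $\partial A\subset\{\omega_0\}$. For every outcome, the series $\sum_i\big(\sum_{C\in\cQ_i}\xi_C\wh C(\chi)\big)$ converges to $\wh A(\chi)$ almost everywhere, since its $i$-th term has norm at most $2^{-i}$ in $L^2(\sigma;\ell^2)$. Hence for almost every $\chi$ it converges almost surely. Fix such a $\chi$ with infinitely many non-zero $\wh C(\chi)$, choose $n$ of these atoms, and condition on the variables attached to all the others. By Lemma \ref{LO}, the sum is $0$ with probability at most $1/\sqrt n$, and $n$ is arbitrary. By Fubini's theorem, almost surely $\wh A(\chi)\ne0$ for almost every $\chi$.
\cqfd

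\section{Proof of Theorem \ref{T2}}

We transfer the properties of the non-ergodic transformation $R$ of Proposition \ref{Pgauss} to the first chaos of a Poisson suspension. The chaoses will be separated by a weak limit of powers, a device which goes back to Katok and Stepin (see \cite{Ste}, and \cite{Roy} for Poisson suspensions).

\medskip

By Proposition \ref{Pgauss} (iv), $U_R^{r_s}\to\Id$ and $U_R^{r_s+1}\to U_R$ strongly. So we can choose positive integers $n_s$ with $n_{s+1}\ge3n_s$, such that $U_R^{n_s}$ tends to $\Id$ along even $s$ and to $U_R$ along odd $s$. Let $W$ be given by Lemma \ref{Lrank}. Let $S=R\times W$ act on $X\times Y$, with the product $\rho$ of $m$ and Lebesgue measure. Then $U_S=U_R\otimes U_W$ and, in the weak operator topology,
\begin{equation}\label{weak}
U_S^{n_{2s}}\longrightarrow\frac12\,\Id,\qquad U_S^{n_{2s+1}}\longrightarrow\frac12\,U_R\otimes\Id .
\end{equation}
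So the von Neumann algebra generated by $U_S$ contains $U_R\otimes\Id$, and hence also $\Id\otimes U_W$. It follows that the three spaces
$$
\cG_0'=\cG_0\otimes L^2(Y),\qquad\cG_1'=\cG_1\otimes L^2(Y),\qquad\cG_+'=\cG_+\otimes L^2(Y)
$$
are spectral for $U_S$. If $w$ is cyclic for $U_R$ on $\cG_+$ and $v$ is cyclic for $U_W$, it also follows that the cyclic space of $w\otimes v$ under $U_S$ contains every $U_R^iw\otimes U_W^jv$. Thus $U_S$ has simple spectrum on $\cG'_+$. On $\cG'_1\ne\{0\}$ it is a direct sum of infinitely many copies of one operator, by Proposition \ref{Pgauss} (ii).

\medskip

Let $(\Omega,\A,\mu,T)$ be the Poisson suspension of $S$. That is, $\mu$ is the law of the Poisson point process $\omega$ on $X\times Y$ with intensity $\rho$, and $T\omega=\omega\circ S^{-1}$. This is an invertible measure preserving transformation of a non-atomic Lebesgue probability space. We use its chaos decomposition (see \cite{LasPen,Roy}). One has $L^2_0(\mu)=\bigoplus_{n\ge1}\cF_n$, where $\cF_n$ is invariant and $U_T$ on $\cF_n$ is unitarily equivalent to $U_S^{\otimes n}$ on the symmetric tensors. The space $\cF_1$ is the range of the isometry $J:L^2(\rho)\to L^2_0(\mu)$ defined by
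$$
J\varphi(\omega)=\int\varphi\,\dif\omega-\int\varphi\,\dif\rho,\qquad\varphi\in L^1(\rho)\cap L^2(\rho),
$$
and $JU_S=U_TJ$. Since the expectation of $\int|\varphi|\,\dif\omega$ is $\int|\varphi|\,\dif\rho$, we have
\begin{equation}\label{L1}
\|J\varphi\|_{L^1(\mu)}\le2\|\varphi\|_{L^1(\rho)} .
\end{equation}

By (\ref{weak}), $U_T^{n_{2s}}$ converges weakly on $L^2_0(\mu)$ to the operator $P$ which is equal to $2^{-n}\Id$ on $\cF_n$. As $\|P\|<1$, there is no eigenfunction in $L^2_0(\mu)$, so $T$ is weakly mixing. As $\cF_1=\ker(P-\frac12\Id)$, the space $\cF_1$ is spectral for $U_T$. The spaces $J\cG'_1$ and $J\cG'_+$ are spectral for the restriction of $U_T$ to $\cF_1$, hence for $U_T$. So they are the ranges of $\ind_E(U_T)$ and $\ind_{E'}(U_T)$ for some Borel sets $E,E'\subset\T$. The multiplicities found above give
\begin{equation}\label{mult}
\sigma_j(E)>0\ \mbox{ for all }j\ge1,\qquad\sigma_2(E')=0 .
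\end{equation}

\medskip

Now let $f\in L^\infty(\mu)$ satisfy $\sigma_f\ll\sigma_2$, and write its projection onto $\cF_1$ as $Jh$, with $h\in L^2(\rho)$. By (\ref{L1}), for all $\varphi\in L^1(\rho)\cap L^2(\rho)$,
$$
|\langle h,\varphi\rangle|=|\langle f,J\varphi\rangle|\le2\|f\|_\infty\|\varphi\|_{L^1(\rho)} .
$$
So $h$ is bounded. By (\ref{mult}) we have $\sigma_f(E')=0$, which means that $h$ is orthogonal to $\cG'_+$. For almost every $y\in Y$, the function $h(\cdot,y)$ is therefore a bounded element of $\cG_0\oplus\cG_1$. By Proposition \ref{Pgauss} (iii), it belongs to $\cG_0$. Hence $h$ is orthogonal to $\cG'_1$ and $f$ is orthogonal to $J\cG'_1$, that is, $\sigma_f(E)=0$.

Finally, a measure equivalent to $\sigma_j$ with $j\ge2$ is absolutely continuous with respect to $\sigma_2$ and gives positive mass to $E$. So it is not the spectral measure of a bounded function.
\cqfd

\end{document}
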